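\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\bV}{\overline{V}_2}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}

\title{\textsf{A Short Proof of the Classification of Maximal Graded Subalgebras
for Modular Lie Superalgebras of Odd Cartan Type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\small\noindent\textbf{Abstract}: Liu and Wang described the maximal graded
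subalgebras of the simple Lie superalgebras $HO$, $SHO$, $KO$ and $SKO$ in
characteristic $p>3$, reducing the irreducible case to a problem on periplectic
Lie superalgebras. We give a short proof that treats the four families together
and takes only their definition and simplicity from the literature. The families
are cut out of $KO$ by the subspaces of one two-dimensional space of operators.
A single generation criterion, phrased in terms of these operators, decides
maximality in all three types. The proof includes the isomorphism classes, their
number and the dimension formulas. A few of the original statements need
correction, and we prove them in corrected form.

\vspace{0.2cm}\noindent\textbf{Keywords}: odd Cartan type; maximal graded
subalgebra; Cartan prolongation

\vspace{0.2cm}\noindent\textbf{Mathematics Subject Classification 2020}:
17B50, 17B05, 17B66, 17B70
\end{quotation}

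\setcounter{section}{-1}
\section{Introduction}

Much of the structure of a simple algebra can be read off from its maximal
subalgebras. The problem of listing them goes back to Lie's work on primitive
actions. Dynkin \cite{Dy} solved it for complex semisimple Lie algebras, and
Shchepochkina \cite{Sh} treated linear Lie superalgebras. For
infinite-dimensional Lie superalgebras of vector fields in characteristic zero,
Cantarini and Kac \cite{CK} found the maximal open subalgebras, and Leites and
Shchepochkina \cite{LS} studied the maximal graded ones.

In prime characteristic, Melikyan \cite{Me} described the maximal graded
subalgebras of the Lie algebras of Cartan type. Bai, Liu, Liu and Melikyan
\cite{BLLM} did so for the superalgebras $W$, $S$, $H$, $K$, and Liu and Wang
\cite{LW} for $HO$, $SHO$, $KO$, $SKO$, the modular versions of four series in
Kac's list \cite{Ka}. The argument of \cite{LW} proceeds family by family. It
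relies on spanning sets, dimension formulas and generation theorems from
\cite{LZW,LH,FZJ,LY}.

Here we give a shorter proof of the classification in \cite{LW}. Let
$L=\bigoplus_{i\ge-2}L_i$ belong to one of the four families. By an \emph{MGS}
we mean a maximal element among the proper graded subalgebras of $L$. As in
\cite{LW}, an MGS $M$ with $M_{-1}\ne0$ has one of three types:
\begin{itemize}
\item[(I)] $M_{-1}=L_{-1}$ and $M_0=L_0$;
\item[(II)] $0\ne M_{-1}\ne L_{-1}$;
\item[(III)] $M_{-1}=L_{-1}$ and $M_0\ne L_0$.
\end{itemize}

Two things shorten the proof. First, the four families correspond to the
subspaces of a two-dimensional space $\cP$ of operators on $KO$. Apart from two
small exceptions, these subspaces also index the submodules of $KO_1$
(Lemma~\ref{sub}). Second, this leads to one test for a subalgebra to be all of
$L$ (Proposition~\ref{gen}). We prove the test by writing down one bracket of
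almost top degree in $SHO$ and lifting it to the other families with the
operators in $\cP$. Each maximality proof then comes down to exhibiting a few
elements of degree at most $1$, and no spanning set of $SKO$ is needed.

The candidate subalgebras, their explicit shape, the decomposition \eqref{dec}
and the element $\tilde z$ of Section 5 are taken from \cite{LW}, which follows
the plan of \cite{Me}. Prolongation is the classical construction of Cartan and
Tanaka \cite{Ta}, also used in \cite{LS}. The identities \eqref{bv} are standard
\cite{Ko}, as is the argument for \eqref{top} (see \cite{SF,TL}). Generation of
$L$ by $L_{\le1}$ is a known result, which we prove again. No lemma of \cite{LW}
is assumed.

Theorems 1--3 below correspond to Theorems 1--3 of the arXiv version of
\cite{LW}. That version contains a wrong sign in an exceptional parameter, a
wrong count, one class of non-maximal subalgebras and incorrect dimension
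formulas for $SHO$. It also omits one MGS with $M_{-1}=0$ in each of $KO$ and
$SKO$. We prove the corrected statements, and the Appendix justifies each change.

Section 1 sets up the four families and Section 2 proves the generation
criterion. Types (I), (II) and (III) occupy Sections 3, 4 and 5.

Throughout, $\F$ is algebraically closed of characteristic $p>3$, and $n>3$, as
in \cite{LW}. Subspaces and subalgebras are $\mathbb Z_2$-graded, and
isomorphisms preserve both gradings. We write $L_{\le d}=\bigoplus_{i\le d}L_i$,
define $L_{\ge d}$ likewise, and put $L_-=L_{\le-1}$.

\section{Lie superalgebras of odd Cartan type}

\subsection{The odd contact bracket}
Let
\[
\cO=\F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)\otimes\Lambda(\xi_1,\dots,\xi_n),
\]
and let $\cO_d$ be its component of degree $d$. The top component is spanned by
$\omega=\prod_ix_i^{p-1}\xi_i\in\cO_{np}$. We call $x_i$ and $\xi_i$ the
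\emph{variables of index $i$}, put $x_i'=\xi_i$ and $\xi_i'=x_i$, and write
$U=\cO_1$. If $W\subset U$ is spanned by variables, $\cO(W)$ denotes the unital
subalgebra and $(W)$ the ideal that it generates.

Adjoin an odd element $z$, not counted as a variable, and put $K=\cO\oplus z\cO$.
Write $|f|$ for the parity of $f$ in this associative algebra, and set
\begin{align*}
\fD&=\sum_i(x_i\partial_{x_i}+\xi_i\partial_{\xi_i}),\qquad
\Delta=\sum_i\partial_{x_i}\partial_{\xi_i},\\
\{f,g\}&=\sum_i\big(\partial_{x_i}f\,\partial_{\xi_i}g
 +(-1)^{|f|}\partial_{\xi_i}f\,\partial_{x_i}g\big),\\
[f,g]&=\{f,g\}+(\fD f-2f)\,\partial_zg+(-1)^{|f|}\partial_zf\,(\fD g-2g).
\end{align*}
With the bracket $[\ ,\ ]$ and the reversed parity, $K$ is the Lie superalgebra
$KO(n)$. It is graded by $K_i=\cO_{i+2}\oplus z\cO_i$, so $K_{-2}=\F$ and
$K_{-1}=U$. The two brackets agree on $\cO$. For $u\in U$, $q\in\cO_2$ and
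$g\in K_i$ we have
\begin{equation}\label{low}
[1,g]=-2\partial_zg,\quad [u,g]=\{u,g\}-u\,\partial_zg,\quad
[q,g]=\{q,g\},\quad [z,g]=-ig,
\end{equation}
where $\{x_j,\cdot\}=\partial_{\xi_j}$ and $\{\xi_j,\cdot\}=-\partial_{x_j}$.
Since $1=[x_1,\xi_1]$, the centralizer of $U$ in $K$ is $\F$.

\subsection{The four families}
Put $\delta_\mu=\Delta+(\fD-\mu)\partial_z$ for $\mu\in\F$, and let $\cP$ be the
span of $\partial_z$ and $\delta_0$. For a subspace $\cQ\subset\cP$, write
$\ker\cQ$ for its common kernel in $K$. Let
$Z=\ker\cP=\cO\cap\ker\Delta$ and $Z_d=Z\cap\cO_d$. To each family we attach a
subspace $\cP_L$ and its kernel $\tL$:
\[
\begin{array}{c|cccc}
 &KO(n)&SKO(n,\lambda)&HO(n)&SHO(n)\\ \hline
\cP_L&0&\F\delta_{n\lambda}&\F\partial_z&\cP\\
\tL&K&\ker\delta_{n\lambda}&\cO&Z
\end{array}
\]
We quote only the following, in which $(2)$ denotes the second derived algebra.

\begin{fact}[\cite{FZJ,LY,LZW,LH}]
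Each $\tL$ is a subalgebra of $K$, and the Lie superalgebras $KO(n)=K$,
$SKO(n,\lambda)=(\ker\delta_{n\lambda})^{(2)}$, $HO(n)=\cO/\F$ and
$SHO(n)=(Z/\F)^{(2)}$ are simple.
\end{fact}

In the two \emph{contact} cases, $L$ denotes $KO$ or $SKO$. In the two
\emph{Hamiltonian} cases it is convenient to keep the central constants. There
$L$ denotes the inverse image of $HO$ or $SHO$ in $\cO$, under the same name, and
we consider only subalgebras $M$ that contain $1$. Statements in the theorems on
dimension and isomorphism then refer to $M/\F$. In all four cases
$\tL^{(2)}\subset L\subset\tL$, and an ideal of $L$ not contained in $\F$ equals
$L$.

\subsection{The odd Laplacian}
The Leibniz rule and $\Delta^2=0$ give
\begin{equation}\label{bv}
\begin{aligned}
\Delta(fg)&=(\Delta f)g+(-1)^{|f|}\big(f\Delta g+\{f,g\}\big),\\
\Delta\{f,g\}&=\{\Delta f,g\}-(-1)^{|f|}\{f,\Delta g\}.
\end{aligned}
\end{equation}
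Every $\delta\in\cP$ supercommutes with $\ad u$ for $u\in U$. This is clear for
$\partial_z$. For $\delta_0$, the supercommutator of $\Delta$ with
$-u\partial_z$ cancels that of $\fD\partial_z$ with $\{u,\cdot\}$, and the other
two terms vanish. As the centralizer of $U$ is $\F$, we obtain
\begin{equation}\label{desc}
\delta g=0\iff\delta[U,g]=0\qquad(\delta\in\cP,\ g\in K_i,\ i\ge1).
\end{equation}

Call a monomial of $\cO$ \emph{pure} if no $x_i\xi_i$ divides it. Pure monomials
lie in $Z$. The complex $(\cO,\Delta)$ is the tensor product of $n$ complexes,
the $i$th of which has homology spanned by $x_i^{p-1}$ and $\xi_i$. Let $\cX$ be
the set of the $2^n$ products of one such factor for each $i$. Then
\begin{equation}\label{hom}
Z=\Delta\cO\oplus\spn\cX,\qquad \dim Z=\zeta_n:=2^{n-1}(p^n+1).
\end{equation}
In particular $Z_d=0$ for $d>np-2$. No member of $\cX$ occurs in an element of
$\Delta\cO$.

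\section{Weight spaces, generators and prolongations}

\subsection{Automorphisms and weight spaces}
Let $GL_n(\F)$ act linearly on the $x_i$ and contragrediently on the $\xi_i$,
fixing $z$. This action preserves the bracket and the operators in $\cP$, hence
each $L$. Given $V\subset U$, choose a basis of $\spn\{x_i\}$ adapted both to
$V\cap\spn\{x_i\}$ and to the annihilator of $V\cap\spn\{\xi_i\}$. Thus we may,
and always do, assume that $V$ is spanned by variables. Then
\begin{equation}\label{dec}
U=V_1\oplus V_2\oplus\bV\oplus V_3,\qquad V=V_1\oplus V_2,
\end{equation}
where a variable $u$ is placed in $V_1$, $V_2$, $\bV$ or $V_3$ according as $V$
contains both $u$ and $u'$, only $u$, only $u'$, or neither.

Let $\dim V_1=2k$ and $\dim V_3=2m$, and let $V_2$ contain $a$ of the $x_i$ and
$b$ of the $\xi_i$. So $k+a+b+m=n$. The space $V_2$ is the radical of the form
$[\ ,\ ]$ on $V$. Hence the \emph{type} $(k,a,b)$ classifies $V$ both up to
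isometry and up to conjugacy. The space $V$ is isotropic if $k=0$ and
nondegenerate if $a=b=0$.

Let $T\subset Z_2$ be spanned by the elements $x_i\xi_i-x_j\xi_j$. We have
$\{x_i\xi_i,\cdot\}=\xi_i\partial_{\xi_i}-x_i\partial_{x_i}$. So $x_i$ and
$\xi_i$ have $T$-weights $-\epsilon_i$ and $\epsilon_i$, where the only linear
relation is $\sum\epsilon_i=0$. These $2n$ weights are distinct and nonzero.
Therefore \emph{every $T$-stable subspace of $U$ is spanned by variables}.

We shall often use the following \emph{exchange rule}. If $u$ and $w$ are
variables of different indices, then $u'w\in Z_2$ and
\begin{equation}\label{ex}
\{u'w,f\}=\pm w\,\partial_uf\qquad\text{whenever $w'$ does not occur in $f$.}
\end{equation}

\begin{lemma}\label{small}
\begin{enumerate}
\item[(1)] $U$ is an irreducible $Z_2$-module whose endomorphisms are scalars.
\item[(2)] Fix an index $l$. The products $x_lu$ and $\xi_lu$, with $u$ a
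variable of index other than $l$, generate the Lie superalgebra $Z_2$.
\item[(3)] Let $W$ be spanned by pairs $x_i,\xi_i$, and let $g\in\cO$ be
homogeneous of degree $d\not\equiv0\pmod p$ in the variables of $W$. If some
$f\in\cO$ satisfies $\{w,g\}=wf$ for all $w\in W$, then $g=0$ and $Wf=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Irreducibility follows from \eqref{ex}. An endomorphism preserves each weight
line, so it has an eigenvector and is scalar.

(2) For $u,w$ of indices other than $l$, the bracket $\{x_lu,\xi_lw\}$ is
$\pm uw$ if $w\ne u'$, and $\pm(uu'-x_l\xi_l)$ if $w=u'$. Also
$\{x_lu,x_lu'\}=\pm x_l^2$.

(3) Sum over the indices of $W$. Euler's formula gives
\[
d\cdot g=\sum_i\big(\xi_i\{x_i,g\}-x_i\{\xi_i,g\}\big)
=\sum_i(\xi_ix_i-x_i\xi_i)f=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{sub}
The $Z_2$-submodules of $K_1=\cO_3\oplus zU$ are $0$, $zU$ and the spaces
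$K_1\cap\ker\cQ$, where $\cQ$ is a subspace of $\cP$. Distinct $\cQ$ give
distinct submodules, and all of these are $K_0$-submodules.
\end{lemma}

\begin{proof}
We first show that a nonzero submodule $Y$ of $\cO_3$ contains $Z_3$.
Multiplication by $x_i$ is injective on $\cO_2$, because $p>3$. So, applying the
operators $\frac12\ad x_i^2=x_i\partial_{\xi_i}$ for as long as the result is
nonzero, we reach a nonzero element of $Y$ free of the $\xi_i$. On such elements
$\ad x_1\xi_j=-x_1\partial_{x_j}$ for $j\ne1$, and in the same way we reach
$x_1^3$.

Exchanges \eqref{ex} now give $x_1^2x_2$ and $x_1x_2x_3$. Since $n>3$, a product
of three variables of distinct indices leaves an index free, and any factor can
be exchanged for either variable of that index. Hence $Y$ contains all such
products. Further exchanges give the other pure cubics, $x_i^2w$ and $x_i^3$.
Each non-pure cubic monomial is sent by $\Delta$ to a nonzero multiple of a
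variable. So $Z_3$ is spanned by the pure cubics together with
\[
w(x_i\xi_i-x_j\xi_j)=\pm\{x_i\xi_j,wx_j\xi_i\},\qquad
x_i^2\xi_i-2x_ix_j\xi_j=\{x_j\xi_i,x_i^2\xi_j\},
\]
where $i$, $j$ and the index of $w$ are distinct. Thus $Y\supset Z_3$.

Now let $Y$ be any submodule of $K_1$. If $Y\not\supset Z_3$, then
$Y\cap\cO_3=0$, so $\dim Y\le2n<\dim Z_3$. The projection of $Y$ to $\cO_3$ is
then a submodule too small to contain $Z_3$. Hence it is zero, and $Y$ is $0$ or
$zU$.

Suppose that $Y\supset Z_3$. On $K_1$ the space $\cP$ restricts to the span of
$\Delta$ and $\partial_z$, and $(\Delta,\partial_z)$ identifies $K_1/Z_3$ with
$U\oplus U$. By \eqref{bv}, both maps supercommute on $K_1$ with $\ad\cO_2$. By
Lemma~\ref{small}(1), the submodules of $U\oplus U$ are the spaces $U\otimes C$
with $C\subset\F^2$. These correspond to the spaces $K_1\cap\ker\cQ$. All the
spaces found are stable under $\cO_2$, and $z$ acts on $K_1$ as a scalar.
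\end{proof}

\subsection{The generation criterion}
Call a subspace $Y\subset\tL_1$ \emph{full} if $Y\not\subset zU$ and
$\delta Y\ne0$ for every $\delta\in\cP\setminus\cP_L$. For a variable $w$ of
index $l$, the space
\[
Y_w=\tL\cap\spn\{zw,\ x_j\xi_jw\mid j\ne l\}
\]
is full. Indeed, it contains $w(x_i\xi_i-x_j\xi_j)$ for $i,j\ne l$. Moreover,
$\partial_z$ and $\Delta$ send $\alpha zw+\beta x_j\xi_jw$ to $\alpha w$ and
$\beta w$. So every linear map $\cP/\cP_L\to\F w$ is evaluation at an element of
$Y_w$.

\begin{lemma}\label{loc}
Let $A$ be a graded subalgebra of $\tL$ such that $A\supset U+Z_2$ and $A_1$ is
full. Then $A\supset\tL_{\le1}$. Moreover $L_{\le1}=\tL_{\le1}$.
\end{lemma}

\begin{proof}
Lemma~\ref{sub} gives $A_1=\tL_1$. On $K_0$ the operators in $\cP$ are linear
forms with common kernel $Z_2$. So if $A_0\ne\tL_0$, some
$\delta\in\cP\setminus\cP_L$ kills $A_0\supset[U,A_1]$. By \eqref{desc} it kills
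$A_1$, a contradiction.

Once $A\supset\tL_{\le1}$, the algebra $[A,A]\supset[T,A]$ contains the
variables, the products of two variables of different indices, and $Y_w$, since
all of these have nonzero weight. By Lemma~\ref{small}(2), $[A,A]$ again
satisfies the hypotheses. Starting from $A=\tL$, we get
$\tL^{(2)}\supset\tL_{\le1}$.
\end{proof}

If $J$ is an $L_{\ge0}$-submodule of $L$, then $\mathscr U(L_-)J$ is an ideal by
the Poincar\'e--Birkhoff--Witt theorem. Simplicity therefore gives
\begin{equation}\label{top}
\text{a subalgebra containing $U$ and a nonzero ideal of $L_{\ge0}$ equals $L$.}
\end{equation}

\begin{proposition}\label{gen}
Let $A$ be a graded subalgebra of $L$ such that $A\supset U+Z_2$ and $A_1$ is
full. Then $A=L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{loc}, $A\supset L_{\le1}$. If $L_i=0$ for all $i>\tau$, then
$A_{\tau-1}+A_\tau$ is an ideal of $L_{\ge0}$. By \eqref{top} it suffices to show
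that this ideal is nonzero. By \eqref{hom} we may take
\[
\tau=np-4\ \text{ for }SHO,\qquad \tau=np-2\ \text{ for }HO\text{ and }SKO,
\qquad \tau=np\ \text{ for }KO.
\]
For $SKO$ we have used that $\delta_\mu(g+zf)=0$, with $f,g\in\cO$, forces
$f\in Z$.

Let $L=SHO$. Call a pure monomial \emph{slack} if, for some $i$, its part of
index $i$ is $x_i^e$ with $0\le e\le p-2$. We show by induction on the degree
that every slack monomial $f$ lies in $A$. This is known for $\deg f\le3$.
Otherwise choose $i$ with $e$ minimal. Then $\deg f-e\ge2$, since otherwise
$e\ge3$ while some index is absent from $f$. Write $f=x_i^eqg$ with monomials
$q,g$ and $\deg q=2$. Then
\[
\{\xi_iq,\ x_i^{e+1}g\}=\pm(e+1)f.
\]
The first entry lies in $Z_3$. The second has smaller degree than $f$ and is
slack at any index occurring in $q$. This completes the induction. By
\eqref{bv}, $A$ now contains
\[
h=\{x_1(x_2\cdots x_n)^{p-1},\ x_1^{p-2}\xi_2\cdots\xi_n\}
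=\pm\Delta(\partial_{\xi_1}\omega),
\]
a nonzero element of $L_{np-5}$. So $A=L$.

Next take $L=HO$, $SKO$, $KO$, in this order, and let $(H,\delta)$ be
$(SHO,\Delta)$, $(SHO,\partial_z)$, $(HO,\partial_z)$ respectively. The
proposition is already known for $H$, so $H\subset A$. On $L$ the operator
$\delta$ supercommutes with $\ad H$, by \eqref{bv} or because
$\partial_z=-\frac12\ad1$. Hence $H\cap\delta A$ is an ideal of $H$. It contains
$\delta A_1\ne0$, so $H\subset\delta A$. Thus $h\in\delta A$ in the first two
cases, and $\omega\in\delta A$ in the third. As $\delta$ has degree $-2$, we get
$A_{np-3}\ne0$ and $A_{np}\ne0$ respectively.
\end{proof}

\subsection{Prolongations}
Let $d\ge0$. Suppose that subspaces $S_i\subset L_i$, for $i<d$, satisfy
$[S_i,S_j]\subset S_{i+j}$ whenever $i,j,i+j<d$. Define
$M=M(S_{-2},\dots,S_{d-1})$ by $M_i=S_i$ for $i<d$ and
\[
M_i=\{f\in L_i\mid[S_j,f]\subset M_{i+j}\text{ for }j=-1,-2\}\qquad(i\ge d).
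\]
If $S_{-1}=U$, the condition for $j=-2$ follows from the one for $j=-1$.

\begin{lemma}\label{pro}
$M$ is a subalgebra. It contains every graded subspace $A\subset L$ that is
stable under $\ad S_{-1}$ and $\ad S_{-2}$ and has $A_i\subset S_i$ for $i<d$.
\end{lemma}

\begin{proof}
The inclusion $[M_i,M_j]\subset M_{i+j}$ holds by hypothesis or by definition if
$i<0$, $j<0$ or $i+j<d$. Otherwise, bracket with $S_{-1}$ and $S_{-2}$, and use
the Jacobi identity and induction on $i+j$. The second claim follows by induction
on the degree.
\end{proof}

A prolongation may be computed in $K$ and then intersected with $L$.

\section{MGS of type (I)}

For $\delta\in\cP\setminus\cP_L$ put
$M^\delta=L_{\le0}+\sum_{i\ge1}(L_i\cap\ker\delta)$.

\begin{theorem}\label{T1}
The MGS of type (I) are the following.
\begin{enumerate}
\item[(1)] For $HO(n)$: only $M^{\delta_0}=L_{\le0}+\sum_{d\ge3}Z_d$.
\item[(2)] For $SHO(n)$: only $L_{\le0}$.
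\item[(3)] For $KO(n)$: $M^{\partial_z}=L_{\le0}+\cO$, and $M^{\delta_\mu}$ for
each $\mu\in\F$.
\item[(4)] For $SKO(n,\lambda)$: $M^{\partial_z}=L_{\le0}+(L\cap\cO)$ and, if
$n\lambda=1$ in $\F$, also $L_{\le0}+zU$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{gen}, a proper graded subalgebra containing $L_{\le0}$ does
not contain $L_1$. By Lemma~\ref{pro}, the MGS of type (I) are therefore exactly
the algebras $M=M(\F,U,L_0,Y)$ with $Y$ a maximal $L_0$-submodule of $L_1$.
Lemma~\ref{sub} leaves three possibilities.

(i) $Y=L_1\cap\ker\delta$, where $\delta$ spans a line in $\cP/\cP_L$. Then
$M=M^\delta$ by \eqref{desc} and induction on the degree.

(ii) $Y=0$ and $L_1=Z_3$, that is, $L=SHO$. Then $M=L_{\le0}$, because the
centralizer of $U$ is $\F$.

(iii) $Y=zU$ and $L_1=Z_3\oplus zU$. Since $\delta_\mu(zu)=(1-\mu)u$, this means
that $L=SKO$ and $n\lambda=1$. Let $g+zq\in M_2$ with $g\in\cO_4$ and
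$q\in\cO_2$. By \eqref{low}, $\{u,g\}=uq$ for all $u\in U$.
Lemma~\ref{small}(3) gives $g=q=0$. Hence $M_2=0$ and $M=L_{\le0}+zU$.
\end{proof}

\section{MGS of type (II)}

Let $\cV$ be the set of subspaces $V\ne U$ of $U$ with $m\ne1$. We allow $V=0$,
so that the MGS with $M_{-1}=0$ are covered as well.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] The MGS with $M_{-1}\ne U$ are the algebras $M(\F,V)$ with $V\in\cV$
and, in the contact cases, the algebras $M(0,V)$ with $V\in\cV$ isotropic. Those
with $V\ne0$ are the MGS of type (II).
\item[(b)] Two of these are isomorphic if and only if their first arguments agree
and their second arguments have the same type. They are then conjugate.
\item[(c)] The number of isomorphism classes of type (II) is
$(n^3+3n^2+8n-6)/6$ in the Hamiltonian cases and $(n^3+6n^2+11n-6)/6$ in the
contact cases.
\item[(d)] Put $c=(2p)^k\big(2^ap^b(2m+1)-1\big)$. Let $\eta=1$ if
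$(a,b)=(0,1)$, and $\eta=0$ otherwise. Then
\[
\dim M(\F,V)=\begin{cases}
(2p)^n-1-c&\text{for }HO,\\
2^{n-1}(p^n-1)-2-c&\text{for }SHO,\ m\ge2,\\
2^{n-1}(p^n-1)-2-c+\zeta_k+\eta&\text{for }SHO,\ m=0,\\
2(2p)^n-2c&\text{for }KO,
\end{cases}
\]
and $\dim M(0,V)=2(2p)^n-c-1$ for $KO$.
\end{enumerate}
\end{theorem}

For any $V\subset U$ put
\[
N=\cO(V_1)+(V_2)+(V_3)^2,
\]
and let $N^+$ be the span of the nonconstant monomials in $N$. Then
$VN\subset N^+$, and $x_j\xi_j\in N^+$ for all $j$. If $V$ is isotropic, $N^+$ is
an ideal of the associative algebra $\cO$. The monomials outside $N$ are the
products $yh$, where $y$ is a variable in $\bV+V_3$ and $h$ is a monomial in
$\cO(V_1+\bV)$. There are $c$ of them.

\begin{lemma}\label{MV}
We have $M(\F,V)=L\cap(N+zN)$. In the contact cases, for isotropic $V$, we have
$M(0,V)=L\cap(N^++z\cO)$.
\end{lemma}

\begin{proof}
We may take $L=K$. On $\cO$ the operator $\ad1$ vanishes, and $\ad V$ acts by the
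partial derivatives in the variables of $V_1+\bV$. So $f\in\cO$ lies in
$M(\F,V)$ exactly when all its iterated derivatives of this kind have linear part
in $V$. This says that no monomial $yh$ as above occurs in $f$. Hence
$\cO\cap M(\F,V)=N$, and likewise $\cO\cap M(0,V)=N^+$.

By \eqref{low} and the properties of $N$ just listed, $N+zN$ is stable under
$\ad(\F+V)$, and for isotropic $V$ the space $N^++z\cO$ is stable under $\ad V$.
Lemma~\ref{pro} gives the inclusions $\supset$. Conversely, if
$g+zf\in M(\F,V)$ with $f,g\in\cO$, then applying $\ad1$ gives $f\in N$, whence
$g\in N$. If $g+zf\in M(0,V)$, then $g\in\cO\cap M(0,V)=N^+$.
\end{proof}

The next lemma is a known description of $SHO$ \cite{LH}. It is needed only for
the dimension formulas.

\begin{lemma}\label{sho}
For $L=SHO$ we have $L=\Delta(\cO_{<np})$. Thus $\Delta\cO=L\oplus\F\Delta\omega$
and $\dim L/\F=2^{n-1}(p^n-1)-2$.
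\end{lemma}

\begin{proof}
As $L$ is an ideal of $Z$ containing $U$, it contains
$\{U,\Delta\cO\}=\Delta\{U,\cO\}=\Delta(\cO_{<np})$. For $f,g\in Z$ we have
$\{f,g\}=\pm\Delta(fg)$. So $[Z,Z]\subset\Delta\cO$ and
$L\subset\Delta(\Delta\cO\cdot\Delta\cO)$. The monomial $\omega$ occurs in no
partial derivative. Integrating by parts, its coefficient in
$\Delta f\cdot\Delta g$ is, up to sign, its coefficient in $f\Delta^2g=0$. Hence
$L\subset\Delta(\cO_{<np})$. The dimension follows from \eqref{hom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) By Lemma~\ref{pro}, an MGS $M$ with $M_{-1}=V\ne U$ equals $M(M_{-2},V)$, and
$M_{-2}=0$ forces $V$ to be isotropic. If $m=1$, say $V_3=\spn\{x_i,\xi_i\}$,
then $(V_3)^2\subset(x_i)$. Lemma~\ref{MV} then gives
\begin{equation}\label{m1}
M(M_{-2},V)\subsetneq M(M_{-2},V+\F x_i)\ne L.
\end{equation}
Hence $V\in\cV$.

Conversely, let $M$ be on the list, and let $A\supsetneq M$ be a graded
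subalgebra. By Lemma~\ref{pro}, $A_-\ne M_-$. We show in three steps that $A=L$.

\emph{Step 1: $A_{-1}\ne V$.} Otherwise $M=M(0,V)$ and $1\in A$. In that case
$Y_w\subset M$ for every variable $w$, and $[1,Y_w]=\F w$. So $A_{-1}=U$, a
contradiction.

\emph{Step 2: $A_{-1}=U$.} Since $T\subset M$, there is a variable
$y\in A\setminus V$. For a variable $u$ of another index, $[y,y'u]=\pm u$. If
$y\in\bV$, then $y'\in V$ and all these $y'u$ lie in $M$, so $U\subset A$. If
$y\in V_3$, then $y'u\in M$ for $u\in V_3$. As $m\ge2$, repeating this gives
$V_3\subset A$. Now take variables $y_1,y_2\in V_3$ of different indices. For
each variable $u\in\bV$ we have $uy_1y_2\in M$, so
$u=\pm[y_1',[y_2',uy_1y_2]]\in A$.

\emph{Step 3: $A=L$.} If $V=0$, then $M\supset L_{\ge2}$ and \eqref{top} applies.
Otherwise choose a variable $w\in V$, taking $w\in V_1$ if $V_1\ne0$, and let $l$
be its index. Then $x_lx_j\xi_j$ and $\xi_lx_j\xi_j$ lie in $N^+$ for all $j$. So
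$M$ contains $x_l(x_i\xi_i-x_j\xi_j)$ and $\xi_l(x_i\xi_i-x_j\xi_j)$ for
$i,j\ne l$. Bracketing these with $U$ produces the generators in
Lemma~\ref{small}(2), so $Z_2\subset A$. Finally $Y_w\subset M$, and
Proposition~\ref{gen} gives $A=L$.

(b) Subspaces of the same type are conjugate, which proves sufficiency.
Conversely, an isomorphism preserves $\dim M_{-2}$ and the superdimension of $V$.
So it preserves $k+a$ and $k+b$, and hence $D=\dim V$ and $a-b$. Put $r=a+b$. The
codimension of $M_0$ in $L_0$ is the number of quadratic monomials outside $N$,
since these are all pure. This number is
\[
2kr+2mD+\binom r2+b=D(2n-D)-\tfrac12(r^2+a-b).
\]
So $\dim M_0$ determines $r$, and with it the type.

(c) There are $\binom{n+3}3$ triples with $k+a+b\le n$. We discard the
$\binom{n+1}2$ triples with $m=1$, as well as $(0,0,0)$ and $(n,0,0)$. This gives
the first number. Of the triples that remain, $\binom{n+2}2-n-1=n(n+1)/2$ have
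$k=0$, and these count twice in the contact cases.

(d) For $HO$ and $KO$, use Lemma~\ref{MV}. For $SHO$, the codimension of
$M(\F,V)$ in $L$ is the dimension of the image of $L$ in $\cO/N$.

Let $m\ge2$, and let $f$ be a monomial outside $N$. Some index $j$ of $V_3$ is
absent from $f$, and $f\equiv\Delta(x_j\xi_jf)\pmod N$. By Lemma~\ref{sho}, $L$
maps onto $\cO/N$, so the codimension is $c$.

Let $m=0$, and work in $\cO/(V_2)=\cO(V_1)\otimes\cO(\bV)$. For
$h\in\cO(V_1+\bV)$ and a variable $v\in V_2$, the operator $\Delta$ sends $h$ to
its Laplacian in the variables of $V_1$, and $vh$ to $\pm\partial_{v'}h$. It
sends $(V_2)^2$ to zero. So the image of $\Delta\cO$ consists of the elements in
which the top monomial of $\cO(\bV)$ has its coefficient in $\Delta\cO(V_1)$.
This image contains $N/(V_2)=\cO(V_1)$ and has codimension $\zeta_k$. Therefore
$\Delta\cO\cap N$ has codimension $c-\zeta_k$ in $\Delta\cO$. Passing to $L$
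removes the top component $\F\Delta\omega$. This component lies in $N$ unless
$\omega$ has degree $1$ in the variables of $V_2$, that is, unless $\eta=1$. So
the codimension is $c-\zeta_k-\eta$.
\end{proof}

\section{MGS of type (III)}

As in \cite{LW}, an MGS $M$ of type (III) is called an \emph{R-subalgebra} if
$M_0$ acts reducibly on $U$, and an \emph{S-subalgebra} otherwise. Let $L_0(V)$
be the stabilizer of $V$ in $L_0$. By Lemma~\ref{MV},
$L_0(V)=L_0\cap(N+\F z)$. Put
\[
R(V)=M(\F,U,L_0(V)).
\]
Let $\cV_{\mathrm i}$ consist of the nonzero isotropic $V$ with $m\ne1$, and
$\cV_{\mathrm n}$ of the nondegenerate $V$ with $k,m\ge2$.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] The R-subalgebras are the algebras $R(V)$, where
$V\in\cV_{\mathrm i}\cup\cV_{\mathrm n}$ in the Hamiltonian cases and
$V\in\cV_{\mathrm i}$ in the contact cases.
\item[(b)] Two of these, $R(V)$ and $R(\widetilde V)$, are isomorphic if and only
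if $V$ and $\widetilde V$ have the same type, or both are nondegenerate and
$\dim V+\dim\widetilde V=2n$. They are then conjugate.
\item[(c)] The number of isomorphism classes is $\lfloor(n^2+2n-2)/2\rfloor$ in
the Hamiltonian cases and $n(n+1)/2$ in the contact cases.
\item[(d)] With $\nu=p^a2^b$ and $r=a+b$, the dimension of $R(V)$ is as follows.
\[
\begin{array}{c|ccc}
 &V\in\cV_{\mathrm n}&V\in\cV_{\mathrm i},\ m\ge2&V\in\cV_{\mathrm i},\ m=0\\
\hline
HO&(2p)^k+(2p)^m-2&\nu\big((2p)^m+r\big)-1&\nu(n+1)-1\\
SHO&\zeta_k+\zeta_m-1&\nu(\zeta_m+r)-2^m-1&\nu n-a-1\\
KO&\text{--}&\nu\big(2(2p)^m+r\big)&2\nu(n+1)
\end{array}
\]
\end{enumerate}
\end{theorem}

For $V\in\cV_{\mathrm n}$ put $E=\cO(V)+\cO(V_3)$. For $V\in\cV_{\mathrm i}$ put
\[
E=\cO(V+V_3)+\bV\,\cO(V),\qquad
\tilde z=z+\sum_{\xi_i\in V}x_i\xi_i-\sum_{x_i\in V}x_i\xi_i,
\]
and let $E^\circ=\cO(V+V_3)$ if $m>0$, and $E^\circ=E$ if $m=0$.

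\begin{lemma}\label{RV}
We have $R(V)=L\cap(E+\F z)$ for $V\in\cV_{\mathrm n}$, and
$R(V)=L\cap(E+\tilde zE^\circ)$ for $V\in\cV_{\mathrm i}$.
\end{lemma}

\begin{proof}
We may take $L=K$. Write $R=R(V)$. An element of $\cO$ lies in $R$ exactly when
none of its monomials has a quadratic divisor outside $N$. The excluded divisors
span $VV_3$ in the nondegenerate case and $\bV(\bV+V_3)$ in the isotropic case.
So $R\cap\cO=E$.

Let $V\in\cV_{\mathrm n}$ and $g+z(v_1+v_3)\in R_1$, with $g\in\cO_3$,
$v_1\in V$ and $v_3\in V_3$. Its bracket with $w\in V_3$ has no component in
$VV_3$. So $\{w,g_1\}=wv_1$, where $g_1$ is the component of $g$ in $VV_3V_3$.
Lemma~\ref{small}(3) gives $v_1=0$, and by symmetry $v_3=0$. Thus
$\partial_zR_1=0$, and \eqref{desc} gives $\partial_zR_i=0$ for all $i\ge1$.

Let $V\in\cV_{\mathrm i}$. By \eqref{low}, $[u,\tilde z]$ equals $-2u$, $-u$ or
$0$ for $u$ in $V$, $V_3$ or $\bV$ respectively. Also $\ad u$ is a
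superderivation of the associative algebra $K$, and $(V+V_3)E^\circ\subset E$.
So $E+\tilde zE^\circ$ is stable under $\ad U$, and it lies in $R$ by
Lemma~\ref{pro}.

Conversely, let $g+\tilde zf\in R$ be homogeneous, with $f,g\in\cO$. Applying
$\ad1$ gives $f\in E$. If $f\in E^\circ$, then $g\in R\cap\cO=E$ and we are done.
Otherwise $m>0$, and after subtracting an element of $\tilde zE^\circ$ we may
assume that $0\ne f\in\bV\cO(V)$. Applying $\ad\bV$ repeatedly, we may assume
further that $0\ne f\in\bV$. For $w\in V_3$, the element
$[w,g+\tilde zf]=\{w,g\}-wf$ has no component in $\bV V_3$. So $\{w,g_1\}=wf$,
where $g_1$ is the component of $g$ in $\bV V_3V_3$. This contradicts
Lemma~\ref{small}(3).
\end{proof}

\begin{lemma}\label{zero}
Let $V\in\cV_{\mathrm i}\cup\cV_{\mathrm n}$. A subalgebra $A_0$ of $L_0$ that
properly contains $L_0(V)$ contains $Z_2$.
\end{lemma}

\begin{proof}
We first find a monomial in $A_0\setminus L_0(V)$. The space $L_0$ is spanned by
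its zero weight space, which lies in $L_0(V)$, and the pure quadratic monomials.
The $T$-weights of these monomials are distinct, with one exception: for $n=4$,
the monomials $x_ix_j$ and $\xi_s\xi_t$ have the same weight when
$\{i,j,s,t\}=\{1,2,3,4\}$. So we need only consider $n=4$ and an element
$q=x_1x_2+\beta\xi_3\xi_4\in A_0$, with $\beta\ne0$ and both monomials outside
$L_0(V)$. Renumber within the two pairs so that $x_1,x_3\in V$ in the
nondegenerate case, and $x_1,\xi_3\in\bV$ in the isotropic case. Then
$x_1x_3\in L_0(V)$, while $\{x_1x_3,q\}=\beta x_1\xi_4\notin L_0(V)$.

Now let $uw\in A_0\setminus L_0(V)$, with variables $u$ and $w$. If
$V\in\cV_{\mathrm n}$, we may take $u\in V$ and $w\in V_3$. Since $k,m\ge2$,
exchanges \eqref{ex} within $V$ and within $V_3$ give $VV_3\subset A_0$. Hence
$Z_2\subset A_0$.

If $V\in\cV_{\mathrm i}$, we may take $u\in\bV$ and $w\in\bV+V_3$. Let $y$ range
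over the variables whose index differs from that of $u$. Then $u'y\in L_0(V)$, so
by Lemma~\ref{small}(2) it suffices to show that $uy\in A_0$. This is clear if
$y\in V$ or $y=w$, so assume neither holds. If $w\in\bV$, then $w'y\in L_0(V)$,
and $\{w'y,uw\}$ is a nonzero multiple of $uy$. If $w\in V_3$, then $m\ge2$, and
exchanges within $V_3$ give $uV_3\subset A_0$. For $y\in\bV$ we then obtain
$yw=\pm\{u'y,uw\}\in A_0$ and $uy=\pm\{uw',yw\}\in A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $M$ be an R-subalgebra, and let $V$ be a minimal nonzero $M_0$-submodule
of $U$. Orthogonal complements of submodules are submodules, so $V$ is isotropic
or nondegenerate. If $V$ is nondegenerate with $k=1$, replace it by $V^\perp$. If
now $m=1$, then \eqref{m1} shows that $M_0$ preserves $V+\F x_i$. We replace $V$
by the radical of this space, which lies in $\cV_{\mathrm i}$. Thus we may assume
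that $V\in\cV_{\mathrm i}\cup\cV_{\mathrm n}$, and $M=R(V)$ by Lemma~\ref{pro}.
In the contact cases $V\in\cV_{\mathrm n}$ is impossible, because
Lemma~\ref{RV} would give $R(V)\subsetneq M^{\partial_z}$.

Conversely, let $V$ be as in the statement, and let $A\supsetneq R(V)$ be a
graded subalgebra. Then $A_0\ne L_0(V)$ by Lemma~\ref{pro}, so $A\supset Z_2$ by
Lemma~\ref{zero}. The space $R(V)_1$ is full. Indeed, for $V\in\cV_{\mathrm i}$
it contains $Y_w$ for every variable $w\in V$. For $V\in\cV_{\mathrm n}$, say
with $x_1,x_2\in V$, it contains $x_1^3$, and also $x_1x_2\xi_2$ if $L=HO$.
Proposition~\ref{gen} gives $A=L$.

(b) The $L_0(V)$-submodules of $U$ are spanned by variables. For
$V\in\cV_{\mathrm n}$, exchanges show that the minimal ones are $V$ and
$V_3=V^\perp$. For $V\in\cV_{\mathrm i}$, take a variable $v\in V$ and a variable
$u$ of another index. Then $vu$ sends $v'$ to $\pm u$, and $vu'$ sends $u$ to
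$\pm v$. So every nonzero submodule contains $V$, which is therefore the only
minimal one. An isomorphism preserves the number and the superdimensions of the
minimal submodules, which proves necessity. Sufficiency follows from conjugacy
and the equality $R(V)=R(V^\perp)$.

(c) There are $n(n+1)/2$ types in $\cV_{\mathrm i}$, and
$\lfloor n/2\rfloor-1$ unordered pairs $\{k,m\}$ with $k,m\ge2$ and $k+m=n$.

(d) For $HO$ and $KO$, use Lemma~\ref{RV} and $\dim\cO(V)=\nu$ for isotropic $V$.
For $SHO$, note that $E$ is spanned by monomials and does not contain
$\Delta\omega$. So \eqref{hom} and Lemma~\ref{sho} give
\[
\dim(E\cap L)/\F=\dim E-\dim\Delta E-|E\cap\cX|-1.
\]
In the three columns of the table, $\Delta E$ is respectively
$\Delta\cO(V)+\Delta\cO(V_3)$ with the two summands meeting in $\F$, the space
$\cO(V)\,\Delta\cO(V_3)$, and a hyperplane in $\cO(V)$. Hence
$\dim E-\dim\Delta E$ equals $\zeta_k+\zeta_m$, $\nu(\zeta_m+r)$ and $\nu n+1$.
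The members of $\cX$ in $E$ are those in $\cO(V+V_3)$ for isotropic $V$ and, when
$m=0$, also those whose only factor from $\bV$ is a single $\xi_i$. Their number
is $0$, $2^m$ and $1+a$ respectively.
\end{proof}

We end with the reduction for S-subalgebras. As in \cite{LW}, it leaves the task
of finding the irreducible maximal subalgebras of $L_0$. This algebra is an
extension of the special periplectic superalgebra $Z_2\cong\mathfrak p(n)$ of
codimension at most $2$.

\begin{proposition}
The MGS of type (III) are exactly the algebras $M=M(\F,U,A_0)$ such that $A_0$ is
a maximal subalgebra of $L_0$ and $M_1$ lies in none of the algebras of
Theorem~\ref{T1}.
\end{proposition}

\begin{proof}
Let $M$ be an MGS of type (III), and let $A_0\supset M_0$ be a maximal subalgebra
of $L_0$. Lemma~\ref{pro} gives $M=M(\F,U,A_0)$. For any maximal $A_0$, a proper
graded subalgebra strictly containing $M(\F,U,A_0)$ contains $L_0$, and so lies
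in an MGS of type (I). By Lemma~\ref{pro} again, $M(\F,U,A_0)$ lies in such an
MGS if and only if its component of degree $1$ does.
\end{proof}

\section*{Appendix. Comparison with the statements of Liu and Wang}

We refer to the arXiv version of \cite{LW}. Its algebra $M(V)$ is our $M(\F,V)$,
except for isotropic $V$ in the contact cases. There its $M(V)$ and
$M(L_{-2},V)$ are our $M(0,V)$ and $M(\F,V)$. Its $M(L_{-1},M_0(V))$ is $R(V)$,
its $L_i^\lambda$ is $L_i\cap\ker\delta_{\lambda+1}$, and its $s$ is $n-m$. Its
dimension formulas for $HO$ and $KO$ agree with ours if its $t$ is read as $b$ in
Theorem 2 and as $a$ in Theorem 3. The remaining differences are as follows.

\begin{enumerate}
\item Theorem 1(4) there has the exceptional value $n\lambda=-1$. But
$\delta_{n\lambda}(zu)=(1-n\lambda)u$, so $zU\subset SKO$ only when
$n\lambda=1$.

\item Theorem 2(2)(c) there gives $(n^3+3n+20n-12)/6$ classes. Parts (a) and (b)
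of the same theorem lead to the number in our Theorem~\ref{T2}(c). For $n=4$ this
is $33$ rather than $24$.

\item Theorem 3(1)(a) there admits nondegenerate $V$ with $k=1$, although the
count in its part (c) leaves them out. They must be excluded, since
$R(\spn\{x_1,\xi_1\})\subsetneq R(\F x_1)$.

\item The three dimension formulas for $SHO$ are incorrect. For $k=0$ and $s=n$,
the formula in Theorem 2 exceeds $\dim SHO$. For $s=t=n$, the isotropic formula
in Theorem 3 exceeds the dimension of the corresponding subalgebra of $HO$. The
nondegenerate formula equals $\zeta_k+\zeta_m-2$. It misses the element
$x_i\xi_i-x_j\xi_j$ with $x_i\in V$ and $x_j\in V^\perp$.

\item The introduction there lists $L_{\ge0}$ as the only MGS with $M_{-1}=0$. In
the contact cases there is a second one,
$M(\F,0)=L_{-2}+L_0+(L_1\cap\cO)+L_{\ge2}$. It belongs to the case
$M_{-1}=0\ne M_-$ singled out in \cite{LS}.
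\end{enumerate}

\end{document}
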